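\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{defin}{Definition}[section]
\newtheorem{prop}[defin]{Proposition}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{lm}[defin]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[defin]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\nn}{\mathcal{N}}
\newcommand{\id}{\iota}
\newcommand{\btimes}{\hat{\otimes}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rk}[2]{|#1\rangle\langle #2|}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title{Test functions on locally compact quantum groups}
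\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{46L65, 20G42, 43A30, 46H25}
\keywords{Locally compact quantum groups, test functions, Feichtinger algebra, kernel theorem, bornological quantum groups}

\maketitle

\begin{abstract}
We construct a canonical algebra of test functions on every locally compact quantum group, with no assumption of regularity, amenability or countability. It is a dense Fr\'echet $*$-algebra which carries the antipode, the Haar integral and the complexified modular structure, and the Fourier transform identifies it with the test functions on the dual. It lies in every non-zero Banach space of functions which is stable under multiplication and convolution. We prove a kernel theorem for it and show that its two products and involutions determine the quantum group. For an abelian group it is Feichtinger's algebra, and for a bornological quantum group it contains the given algebra. We also prove that a bornological quantum group with local units has trivial scaling constant.
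\end{abstract}

\section{Introduction}

The axioms of Kustermans and Vaes \cite{KV1,KV2} describe a locally compact quantum group $\GG$ through its operator algebras. Computations, on the other hand, are usually made with test functions, which can be multiplied, convolved, integrated and Fourier transformed freely. Algebraic quantum groups \cite{VD1} and Voigt's bornological quantum groups \cite{Voigt} take such functions as their starting point. Kustermans and Van Daele \cite{KvD} completed the former to locally compact quantum groups, and Rivet and Yuncken \cite{RY} did the same for the latter. The introduction of \cite{RY} raises the opposite problem: can an algebra of test functions be extracted from the Kustermans--Vaes axioms?

The problem needs a precise form. Asking for all of Voigt's axioms is too much. His cancellation axiom implies that every rank one operator between test functions is a convergent sum of products $m(a)\lambda(b)$ of a multiplication and a convolution operator. But Baaj, Skandalis and Vaes \cite{BSV} found a quantum group for which these products generate no non-zero compact operator. Asking only for stability under the various operations is too little, since this can be arranged by smoothing the integrable elements of the Fourier algebra $A(\GG)$. On $\RR$ one would get $L^1(\RR)\cap A(\RR)$, which is far too large to serve as a space of test functions.

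We ask instead for the two properties which make Feichtinger's algebra \cite{Fei} a space of test functions on an abelian group. The first is minimality among the spaces stable under multiplication and convolution. The second is a kernel theorem. We show that both hold for every locally compact quantum group, provided that one multiplies and convolves on both sides.

Call an element of $A(\GG)$ or $L^1(\GG)$ \emph{analytic} if it is entire for the left and right actions of the modular elements $\delta$ and $\hat\delta$; see Section \ref{sec:analytic}. Call a Banach space, continuously included in $L^2(\GG)$, \emph{invariant} if it is stable under left and right multiplication and convolution by analytic elements.

\begin{thm}\label{thm:A}
Let $\GG$ be a locally compact quantum group. The intersection $\sS(\GG)$ of all non-zero invariant Banach spaces is dense in $L^2(\GG)$, and it has the following properties.
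\begin{enumerate}
\item It is a dense Fr\'echet $*$-subalgebra of $C_0(\GG)$, on which the counit and the Haar integral are continuous.
\item It is stable under the antipode, under $\sigma_z$ and $\tau_z$, and under left and right multiplication by $\delta^z$, for all $z\in\CC$.
\item The Fourier transform is an isomorphism of $\sS(\GG)$ onto $\sS(\hat\GG)$. In particular $\sS(\GG)$ is also a $*$-algebra under convolution.
\item It is contained in every non-zero translation invariant Banach ideal of $A(\GG)$.
\end{enumerate}
\end{thm}

The main difficulty is to show that the intersection is not zero. We deduce this from the kernel theorem. Let $\sE$ be the algebra of absolutely convergent sums of products of analytic multiplication and convolution operators; see Definition \ref{def:E}.

\begin{thm}\label{thm:B}
A vector $\xi\in L^2(\GG)$ belongs to $\sS(\GG)$ if and only if the operator $\rk{\xi}{\xi}$ belongs to $\sE$. Every operator with kernel in $\sS(\GG)\btimes\overline{\sS(\GG)}$ belongs to $\sE$.
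\end{thm}

Conversely, sufficiently long products of multiplications and convolutions by test functions have such a kernel (Proposition \ref{prop:words}). Thus Takesaki--Takai duality, which fails for the $C^*$-algebras of a non-regular quantum group, always has a two-sided version for test functions. Nothing is lost in passing from $\GG$ to these functions.

\begin{thm}\label{thm:C}
Any linear bijection $\sS(\GG_1)\to\sS(\GG_2)$ which preserves the two products and the two involutions extends to an isomorphism of locally compact quantum groups.
\end{thm}

For classical groups, Feichtinger's algebra was studied in the non-abelian case by Spronk \cite{Spr}, and minimal idempotents in crossed product $L^1$-algebras go back to Leptin and Poguntke \cite{LP}. Smooth subalgebras for compact quantum groups are constructed in \cite{AMR}. The classical arguments start from compactly supported functions, which we do not have. Our replacement is the observation that a convolution $f*g$ can be read either as an operator built from $f$ applied to $g$, or as an operator built from $g$ applied to $f$. Exchanging the two readings turns an approximation in $L^2(\GG)$ into an approximation in $\sE$, and a Neumann series then makes the approximation exact.

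Rivet and Yuncken also ask whether the scaling constant of a bornological quantum group must be $1$, as De Commer and Van Daele \cite{DCVD} proved for algebraic quantum groups. We have not settled this in general. We do settle it for algebras which, like $C_c^\infty(G)$, have local units (Theorem \ref{thm:scaling}).

\medskip

Section \ref{sec:prelim} fixes conventions and introduces the analytic elements. Section \ref{sec:test} proves Theorems \ref{thm:A} and \ref{thm:B}. Section \ref{sec:compare} proves Theorem \ref{thm:C} and compares our construction with bornological quantum groups.

One technical point should be stressed. We do not claim that the Galois maps preserve $\sS(\GG)\btimes\sS(\GG)$; as explained above, no construction can achieve this in general. On the other hand, the scaling constant of $\GG$ is arbitrary throughout Section \ref{sec:test}.

\section{Locally compact quantum groups}\label{sec:prelim}

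Here we collect the facts we need from \cite{KV1,KV2,VD2} and prepare the algebras which will act on test functions.

\subsection{Definitions}

Write $M=L^\infty(\GG)$ and $\hat M=L^\infty(\hat\GG)$. The left Haar weights $\varphi$, $\hat\varphi$ have GNS maps $\Lambda$, $\hat\Lambda$, defined on $\nn_\varphi$, $\nn_{\hat\varphi}$, with values in the same Hilbert space $H=L^2(\GG)$. Their modular data are $J,\nabla,\sigma$ and $\hat J,\hat\nabla,\hat\sigma$. Inner products are linear in the second variable, and $\omega_{\xi,\eta}(T)=\ip{\xi}{T\eta}$.

The multiplicative unitary $W$ satisfies $\Delta(x)=W^*(1\otimes x)W$, and $\hat W=\Sigma W^*\Sigma$. Put
\[
\lambda(\omega)=(\omega\otimes\id)(W),\qquad \hat\lambda(\hat\omega)=(\id\otimes\hat\omega)(W^*).
\]
The Fourier algebras $A(\GG)=\hat\lambda(\hat M_*)$ and $A(\hat\GG)=\lambda(M_*)$ carry the norms of the preduals. They are dense in $C_0(\GG)$ and $C_0(\hat\GG)$.

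The antipode is $S=R\tau_{-i/2}$, where $R(x)=\hat Jx^*\hat J$ and $\tau_t=\Ad P^{it}$ for a positive operator $P$. We have $S((\id\otimes\hat\omega)(W))=\hat\lambda(\hat\omega)$, and
\begin{equation}\label{eq:sharp}
\lambda(\omega)^*=\lambda(\overline\omega\circ S)
\end{equation}
whenever $\overline\omega\circ S$ extends to a normal functional. Moreover $W$ commutes with $P^{it}\otimes P^{it}$, and $(\hat J\otimes J)W(\hat J\otimes J)=W^*$. The conjugations $J$ and $\hat J$ commute up to a scalar, and each of them inverts $P$. Finally, $M\cap\hat M=\CC=M'\cap\hat M'$.

For $\mu\in M_*$ and $\xi\in H$ we have
\begin{equation}\label{eq:dualweight}
\lambda(\mu)\in\nn_{\hat\varphi}\text{ and }\hat\Lambda(\lambda(\mu))=\xi
\quad\Longleftrightarrow\quad
\mu(x^*)=\ip{\Lambda(x)}{\xi}\ \text{ for all }x\in\nn_\varphi .
\end{equation}
The implication from right to left is the definition of $\hat\varphi$. The converse follows by testing on the core of $\Lambda$ given by the same construction for $\hat\GG$. Such $\mu$ are dense in $M_*$, and the corresponding $\xi$ are dense in $H$.

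We will use two standard identities from Tomita--Takesaki theory \cite{Tak}:
\begin{align}
JxJ\Lambda(y)&=yJ\Lambda(x) &&(x,y\in\nn_\varphi),\label{eq:tomita}\\
JxJ\Lambda(y)&=\Lambda(y\,\sigma_{-i/2}(x^*)) &&(y\in\nn_\varphi,\ x\text{ entire for }\sigma).\label{eq:right}
\end{align}
Every statement in this section has a dual version, which we use without further comment.

\subsection{The modular elements and Radford's formula}

The modular elements $\delta$ and $\hat\delta$ are group-like, with $\hat J\delta\hat J=\delta^{-1}$ and $J\hat\delta J=\hat\delta^{-1}$. We have $\sigma_s(\delta^{it})=\nu^{ist}\delta^{it}$, where $\nu$ is the scaling constant. Put
\[
D_1=\delta,\qquad D_2=J\delta J,\qquad D_3=\hat\delta,\qquad D_4=\hat J\hat\delta\hat J .
\]
The unitaries $D_j^{is}$ and $D_k^{it}$ commute up to a factor $1$ or $\nu^{\pm ist}$. Hence
\[
U(t)=D_1^{it_1}D_2^{it_2}D_3^{it_3}D_4^{it_4}\qquad(t\in\RR^4)
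\]
is a projective representation, whose multiplier is the exponential of a bilinear form. By \cite[Section 5]{VD2},
\[
P^{-2it}=\delta^{it}(J\delta^{it}J)\hat\delta^{it}(\hat J\hat\delta^{it}\hat J),\qquad
\hat\nabla^{it}=P^{it}J\delta^{it}J,\qquad \nabla^{it}=P^{it}\hat J\hat\delta^{it}\hat J .
\]
The first of these is Radford's formula. We only need the consequence that each of $P^{it}$, $\nabla^{it}$ and $\hat\nabla^{it}$ has the form $e^{ict^2}U(tv)$ with $c\in\RR$ and $v\in\RR^4$.

Suppose such a projective representation acts on a Banach space, strongly continuously and with at most exponential growth. A vector is \emph{entire} if its orbit map extends holomorphically to $\CC^4$. Integration against Gaussians shows that the entire vectors are dense. They form a Fr\'echet space, whose $n$-th seminorm is the supremum of the norm of the orbit over $\{|z_j|\le n\}$, and the complexified operators act holomorphically on this space.

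Let $H_\infty$ be the space of entire vectors for $U$. It is preserved by $J$, $\hat J$ and all complex powers of $P$, $\nabla$ and $\hat\nabla$.

\subsection{Analytic elements}\label{sec:analytic}

For $y\in\hat M$ and $t\in\RR^4$, put
\[
\hat\beta_t(y)=D_1^{it_1}D_2^{it_2}\,\hat\delta^{it_3}\,y\,\hat\delta^{it_4}\,D_2^{-it_2}D_1^{-it_1}.
\]
Since $\delta$ and $\hat\delta$ are group-like, we have
\[
\delta^{is}\lambda(\omega_{\xi,\eta})\delta^{-is}=\lambda(\omega_{\xi,\delta^{is}\eta}),\qquad
\hat\delta^{is}\lambda(\omega_{\xi,\eta})=\lambda(\omega_{\hat\delta^{is}\xi,\hat\delta^{is}\eta}).
\]
The unitary antipode $\hat R(y)=Jy^*J$ sends $\lambda(\omega_{\xi,\eta})$ to $\lambda(\omega_{\hat J\eta,\hat J\xi})$. Applying it gives two more identities, and the four combine into
\begin{equation}\label{eq:beta}
\hat\beta_t(\lambda(\omega_{\xi,\eta}))=\lambda\big(\omega_{U(-t_2,0,t_3,t_4)\xi,\;U(t_1,0,t_3,t_4)\eta}\big).
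\end{equation}
So $\hat\beta$ is a strongly continuous projective representation by isometries of $A(\hat\GG)$.

\begin{defin}
We write $\hat\sO$ for the Fr\'echet space of entire vectors of $\hat\beta$ in $A(\hat\GG)$, and $\|\cdot\|_n$ for its seminorms. The space $\sO\subseteq A(\GG)$ is defined dually. Their elements are called {analytic}.
\end{defin}

\begin{lm}\label{lem:O}
The space $\hat\sO$ is a Fr\'echet $*$-algebra, dense in $A(\hat\GG)$, on which $\hat R$, $\hat\sigma_z$ and $\hat\tau_z$ act continuously. The map $(\xi,\eta)\mapsto\lambda(\omega_{\xi,\eta})$ is continuous from $H_\infty\times H_\infty$ to $\hat\sO$.
\end{lm}

\begin{proof}
The last statement follows from \eqref{eq:beta}. The identity
\[
\hat\beta_t(yy')=\hat\beta_{(t_1,t_2,t_3,0)}(y)\,\hat\beta_{(t_1,t_2,0,t_4)}(y')
\]
shows that $\hat\sO$ is a Fr\'echet algebra. On $\hat M$ we have $\Ad U(t)=\hat\beta_{(t_1,t_2,t_3,-t_3)}$, which accounts for $\hat\sigma_z$ and $\hat\tau_z$. The isometry $\hat R$ normalizes $\hat\beta$, so it preserves $\hat\sO$.

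If $y=\lambda(\omega)\in\hat\sO$, then $t\mapsto\omega\circ\tau_t$ is entire, because $\hat\tau_t(y)=\lambda(\omega\circ\tau_{-t})$. By \eqref{eq:sharp}, the adjoint is therefore continuous from $\hat\sO$ to $A(\hat\GG)$. Since $\hat\beta_t(y)^*=\hat\beta_{(t_1,t_2,-t_4,-t_3)}(y^*)$, it is continuous from $\hat\sO$ to itself.
\end{proof}

The four algebras of analytic operators on $H$ are
\[
\sO_1=\sO,\qquad \sO_2=J\sO J,\qquad \sO_3=\hat\sO,\qquad \sO_4=\hat J\hat\sO\hat J ,
\]
with the transported seminorms. They act by left and right multiplication and by left and right convolution. Each is a non-degenerate $*$-algebra, and $\Ad J$ and $\Ad\hat J$ permute them continuously. For $k\in\sO_j$, the maps $t\mapsto U(t)kU(t)^*$ and $s\mapsto D_j^{is}k$ extend to entire $\sO_j$-valued functions.

\begin{lm}\label{lem:Y}
The space $\hat Y=\hat\Lambda(A(\hat\GG)\cap\nn_{\hat\varphi})$, with the norm $\|y\|_{A(\hat\GG)}+\|\hat\Lambda(y)\|$, is a Banach space which is stable under all four algebras $\sO_j$. On it,
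\begin{equation}\label{eq:Ubeta}
U(t)\hat\Lambda(y)=e^{\ell(t)}\hat\Lambda(\hat\beta_t(y))
\end{equation}
for a fixed real linear form $\ell$.
\end{lm}

\begin{proof}
Completeness holds because $\hat\Lambda$ is closed. Stability under $\sO_3$ is clear, and stability under $\sO_4$ follows from the dual of \eqref{eq:right}. By \eqref{eq:dualweight} and \eqref{eq:right},
\begin{equation}\label{eq:mult}
x\hat\Lambda(\lambda(\mu))=\hat\Lambda\big(\lambda(\mu(\,\cdot\,x))\big),\qquad
JxJ\hat\Lambda(\lambda(\mu))=\hat\Lambda\big(\lambda(\mu(\sigma_{i/2}(x^*)\,\cdot\,))\big),
\end{equation}
the second formula for $x$ entire for $\sigma$. This treats $\sO_1$ and $\sO_2$. Applying the same four formulas to $\delta^{is}$ and $\hat\delta^{is}$, and comparing with \eqref{eq:beta}, gives \eqref{eq:Ubeta}.
\end{proof}

Let $Y=\Lambda(A(\GG)\cap\nn_\varphi)$ be the dual space. Its entire vectors are the $\Lambda(a)$ with $a$ in
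\[
\sO^{(2)}=\{a\in\sO\cap\nn_\varphi\mid\Lambda(a)\in H_\infty\}.
\]
Consequently $\sO^{(2)}$ is dense in $A(\GG)$.

\begin{rmk}\label{rmk:translations}
Every element of $\hat\sO$ has the form $y=(\omega\otimes\id)(W^*)$. If $x=\hat\lambda(\hat\omega)$, then
\[
(\omega\otimes\id)\Delta(x)=\hat\lambda(\hat\omega(\,\cdot\,y)),\qquad(\id\otimes\omega)\Delta(x)=\hat\lambda(\hat\omega(y\,\cdot\,)).
\]
By the dual of \eqref{eq:mult}, the algebras $\sO_3$ and $\sO_4$ therefore act on $Y$ by the left and right translations associated to these functionals $\omega$.
\end{rmk}

\section{From locally compact quantum groups to test functions}\label{sec:test}

\subsection{Invariant spaces and the algebra $\sE$}

\begin{defin}\label{def:E}
An {invariant Banach space} is a Banach space, continuously included in $H$, which is stable under $\sO_1,\dots,\sO_4$.

For $n\geq1$, let $B_n$ be the set of elements $k$ of one of the $\sO_j$ with $\|k\|_n\le1/n$. Let $\sE_n$ be the set of operators $\sum_i c_iw_i$, where $\sum|c_i|<\infty$ and each $w_i$ is a non-empty finite product of elements of $B_n$. Its norm is the infimum of $\sum|c_i|$. We put $\sE=\bigcap_n\sE_n$.
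\end{defin}

The $\sE_n$ form a decreasing sequence of Banach algebras, contractively included in $B(H)$. So $\sE$ is a Fr\'echet algebra, and it contains each $\sO_j$ continuously. The adjoint, $\Ad J$ and $\Ad\hat J$ are continuous on $\sE$, since each maps $B_m$ into $B_n$ when $m$ is large. The commutant of $\sE$ lies in $M'\cap\hat M'=\CC$. Hence $\sE$ is $\sigma$-weakly dense in $B(H)$, and every non-zero invariant Banach space is dense in $H$.

If $X$ is an invariant Banach space, the action $\sO_j\times X\to X$ is separately continuous by the closed graph theorem, and hence jointly continuous. So for large $n$ the elements of $B_n$ are contractions of $X$, and $X$ is a Banach module over $\sE_n$.

\begin{lm}\label{lem:Q}
Let $Q=k_1k_2k_3k_4$ with $k_j\in\sO_j$. Then $t\mapsto U(t)Q$ extends to an entire $\sE$-valued function. In particular $Q$ maps $H$ continuously into $H_\infty$.
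\end{lm}

\begin{proof}
We have $U(t)Q=\prod_{j=1}^4\big(D_j^{it_j}k_j(t)\big)$, where $k_j(t)$ is the conjugate of $k_j$ by $D_{j+1}^{it_{j+1}}\cdots D_4^{it_4}$. The $j$-th factor is an entire $\sO_j$-valued function of $t$.
\end{proof}

\subsection{The exchange identity}

The first part of the next lemma says that the product of two $L^2$-functions is integrable. The second is Woronowicz's manageability relation \cite{Wor}.

\begin{lm}\label{lem:HS}
Let $a\in\sO^{(2)}$ and $\alpha=J\Lambda(a)$.
\begin{enumerate}
\item For all $\zeta\in H$ we have $Ja^*J\zeta=\hat\Lambda(\lambda(\omega_{\alpha,\zeta}))$.
\item Let $T\in B(H)$ be such that $P^{-1/2}\hat JT$ is everywhere defined and bounded. Then $\gamma\mapsto\lambda(\omega_{\alpha,T\gamma})\beta$ is a Hilbert--Schmidt operator for every $\beta\in H$.
\end{enumerate}
\end{lm}

\begin{proof}
For $x\in\nn_\varphi$, Equation \eqref{eq:tomita} gives
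\[
\omega_{\alpha,\zeta}(x^*)=\ip{xJ\Lambda(a)}{\zeta}=\ip{\Lambda(x)}{Ja^*J\zeta}.
\]
So (1) follows from \eqref{eq:dualweight}.

Now let $\zeta=T\gamma$, and put $\alpha'=P^{1/2}\hat J\alpha$ and $\zeta'=P^{-1/2}\hat J\zeta$. For $x\in\Dom(S)$ we have $S(x)^*=\hat J\tau_{-i/2}(x)\hat J$, so that
\[
\overline{\omega_{\alpha,\zeta}(S(x)^*)}=\ip{\hat J\alpha}{\tau_{-i/2}(x)\hat J\zeta}=\omega_{\alpha',\zeta'}(x).
\]
By \eqref{eq:sharp}, $\lambda(\omega_{\alpha,\zeta})=(\omega_{\zeta',\alpha'}\otimes\id)(W^*)$. Thus $\lambda(\omega_{\alpha,T\gamma})\beta$ is obtained by pairing the first leg of the fixed vector $W^*(\alpha'\otimes\beta)\in H\otimes H$ with $\zeta'$. Since $\zeta'$ is a bounded antilinear function of $\gamma$, this proves (2).
\end{proof}

Call an operator \emph{regularizing} if it has the form $K=Ja^*JQ$, with $a\in\sO^{(2)}$ and $Q$ as in Lemma \ref{lem:Q}. Such an operator belongs to $\sE$. By Lemmas \ref{lem:O}, \ref{lem:Q} and \ref{lem:HS},
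\begin{equation}\label{eq:yK}
K\gamma=\hat\Lambda(y_K(\gamma)),\qquad y_K(\gamma)=\lambda(\omega_{J\Lambda(a),Q\gamma}),
\end{equation}
where $y_K:H\to\hat\sO$ is continuous and linear. Moreover $\gamma\mapsto y_K(\gamma)\beta$ is Hilbert--Schmidt for each $\beta\in H$. The ranges of the regularizing operators span a dense subspace of $H$, because $\sO^{(2)}$ is dense in $A(\GG)$ and each $\sO_j$ is non-degenerate.

\begin{prop}\label{prop:exchange}
There are non-zero continuous linear maps $\mathsf{l},\mathsf{r}:H\to\sE$ such that every $\mathsf{r}(\xi)$ is Hilbert--Schmidt and
\[
\mathsf{r}(\xi)\gamma=\mathsf{l}(\gamma)\xi\qquad(\xi,\gamma\in H).
\]
\end{prop}

\begin{proof}
Given regularizing operators $K$ and $L$, put
\[
\mathsf{r}(\xi)=\hat J\,y_L(\hat J\xi)\,\hat J\,K,\qquad \mathsf{l}(\gamma)=y_K(\gamma)\,\hat JL\hat J .
\]
Both are continuous linear maps into $\sE$. By \eqref{eq:yK} and the dual of \eqref{eq:tomita},
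\[
\mathsf{r}(\xi)\gamma=\hat Jy_L(\hat J\xi)\hat J\,\hat\Lambda(y_K(\gamma))
=y_K(\gamma)\,\hat J\hat\Lambda(y_L(\hat J\xi))=y_K(\gamma)\,\hat JL\hat J\xi=\mathsf{l}(\gamma)\xi .
\]
The fourth expression shows that $\mathsf{r}(\xi)$ is Hilbert--Schmidt. Finally, choose $K$ and $\gamma$ with $y_K(\gamma)\neq0$. As the ranges of the possible $L$ span a dense subspace, we can then choose $L$ with $\mathsf{l}(\gamma)\neq0$.
\end{proof}

\subsection{A projection of rank one}

The operator norm closure of $\sE$ contains all compact operators, by Proposition \ref{prop:exchange}. This does not by itself give a finite rank operator in $\sE$, since spectral projections are limits in the operator norm only. The exchange identity bridges the gap.

\begin{thm}\label{thm:rankone}
The algebra $\sE$ contains an orthogonal projection of rank one.
\end{thm}

\begin{proof}
Choose $\xi$ with $r=\mathsf{r}(\xi)\neq0$. The operator $k=r^*r\in\sE$ is positive and of trace class. After rescaling $\xi$, there is a unit vector $\eta$ with $k\eta=\eta$. We shall prove that $p=\rk{\eta}{\eta}$ belongs to $\sE_n$ for every $n$.

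First note that the trace class elements of $\sE$ are dense in the trace class. Indeed, suppose $T\in B(H)$ annihilates them. Then $\mathrm{Tr}(Tk_1kk_2)=0$ for all $k_1,k_2\in\sE$. By $\sigma$-weak density the same holds for all $k_1,k_2\in B(H)$, so $T=0$.

For a trace class operator $Z=\sum_i\rk{\xi_i}{\xi_i'}$ with $\sum\|\xi_i\|\|\xi_i'\|<\infty$, define
\[
\Phi_Z(T)=\sum_i r^*\,\mathsf{r}(\xi_i)\,T\,\mathsf{r}(\xi_i')^*\,r\qquad(T\in B(H)).
\]
Since the trace class is the projective tensor product of $H$ and $\overline H$, this depends only on $Z$, and linearly. Fix $n$. By the continuity of $\mathsf{r}$ and of the adjoint on $\sE$, there is a constant $C$ such that $\Phi_Z$ has norm at most $C\|Z\|_1$, both on $B(H)$ and on $\sE_n$.

For $Z_0=\rk{\xi}{\xi}$ we have $\Phi_{Z_0}(p)=kpk=p$. For arbitrary $Z$, the exchange identity gives
\begin{equation}\label{eq:swap}
\Phi_Z(p)=\sum_i r^*\,\rk{\mathsf{l}(\eta)\xi_i}{\mathsf{l}(\eta)\xi_i'}\,r=r^*\,\mathsf{l}(\eta)\,Z\,\mathsf{l}(\eta)^*\,r .
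\end{equation}
Choose a trace class $Z\in\sE$ with $C\|Z_0-Z\|_1\le\frac12$. Then $\Phi_Z(p)\in\sE$ by \eqref{eq:swap}, and
\[
p=\Phi_Z(p)+\Phi_{Z_0-Z}(p).
\]
Solving this equation in $B(H)$ yields
\[
p=\sum_{j\geq0}(\Phi_{Z_0-Z})^j\big(\Phi_Z(p)\big).
\]
The series also converges in $\sE_n$. Hence $p\in\sE_n$.
\end{proof}

\subsection{The minimal module and the kernel theorem}

Fix $p=\rk{\eta}{\eta}\in\sE$, and put $\sS=\sE\eta$. We give $\sS$ the Fr\'echet topology of the closed left ideal $\sE p$, with which it is in bijection. It is dense in $H$. The next result contains Theorem \ref{thm:B} and shows that $\sS$ does not depend on $p$.

\begin{thm}\label{thm:minimal}
The space $\sS$ is the intersection of all non-zero invariant Banach spaces, and it is continuously included in each of them. Moreover
\[
\sS=\{\xi\in H\mid\rk{\xi}{\xi}\in\sE\},
\]
and $(\xi,\xi')\mapsto\rk{\xi}{\xi'}$ extends to a continuous map $\sS\btimes\overline{\sS}\to\sE$.
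\end{thm}

\begin{proof}
Let $X$ be an invariant Banach space and $0\neq\zeta\in X$. Since $\sE\zeta$ is dense in $H$, there is $k\in\sE$ with $\ip{\eta}{k\zeta}=1$. Then $w\eta=(wp)k\zeta$ for all $w\in\sE$. So $\sS\subseteq X$, continuously.

Conversely, $\sE_n\eta\cong\sE_np$ is an invariant Banach space. If $\xi$ lies in all of these spaces, then $\rk{\xi}{\eta}\in\sE$, and so $\xi\in\sS$.

For $\xi=w\eta$ and $\xi'=w'\eta$ we have $\rk{\xi}{\xi'}=(wp)(w'p)^*$, which depends continuously on $\xi,\xi'\in\sS$. Finally, suppose $\xi\neq0$ and $\rk{\xi}{\xi}\in\sE$. Applying this operator to a vector of $\sS$ which is not orthogonal to $\xi$ shows that $\xi\in\sS$.
\end{proof}

In particular $J$ and $\hat J$ preserve $\sS$, since they normalize $\sE$.

\begin{prop}\label{prop:entire}
For $\xi\in\sS$, the map $t\mapsto U(t)\xi$ extends to an entire $\sS$-valued function. Moreover
\[
\sS\subseteq\Lambda(\sO\cap\nn_\varphi)\cap\hat\Lambda(\hat\sO\cap\nn_{\hat\varphi}),
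\]
and the resulting maps from $\sS$ to $\sO$ and to $\hat\sO$ are continuous.
\end{prop}

\begin{proof}
Let $X$ be a non-zero invariant Banach space and $\rho>0$. Let $X_\rho$ consist of the vectors $F(0)$, where $F$ is a bounded holomorphic $X$-valued function on the polydisc $\{|z_j|<\rho\}$ such that $F(t)=U(t)F(0)$ for real $t$. It is a Banach space for the supremum norm of $F$.

It is invariant, because $U(t)k\xi=(U(t)kU(t)^*)U(t)\xi$ and the first factor is entire for $k\in\sO_j$. By Lemma \ref{lem:Q} it contains every $QX$, so it is non-zero. By Theorem \ref{thm:minimal}, $\sS$ is continuously included in $X_\rho$ for all $\rho$.

Taking $X=\sE_n\eta$ for each $n$ gives the first statement. Taking $X=\hat Y$ and $X=Y$ gives the second, in view of \eqref{eq:Ubeta}.
\end{proof}

\subsection{The algebra of test functions}

\begin{defin}
The {test functions} on $\GG$ are the elements of
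\[
\sS(\GG)=\{f\in\nn_\varphi\mid\Lambda(f)\in\sS\}\subseteq\sO .
\]
We identify $\sS(\GG)$ with $\sS$ by means of $\Lambda$.
\end{defin}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The description as an intersection is Theorem \ref{thm:minimal}. The definition of $\sE$ is symmetric in $\GG$ and $\hat\GG$, so $\sS(\hat\GG)=\hat\Lambda^{-1}(\sS)$. The Fourier transform $\hat\Lambda^{-1}\circ\Lambda$ is thus an isomorphism $\sS(\GG)\to\sS(\hat\GG)$. By \eqref{eq:dualweight} it sends $f$ to $\lambda(\mu_f)$, where $\mu_f\in M_*$ satisfies $\mu_f(x^*)=\varphi(x^*f)$ for $x\in\nn_\varphi$.

Clearly $\sS(\GG)$ is a left ideal of $\sO$, with continuous product. If $f\in\sS(\GG)$, then $\Lambda(f)\in\Dom(\nabla^{1/2})$. Hence $f^*\in\nn_\varphi$, and $\Lambda(f^*)=J\nabla^{1/2}\Lambda(f)$ lies in $\sS$ by Proposition \ref{prop:entire}. So $\sS(\GG)$ is a Fr\'echet $*$-algebra. The same is true of $\sS(\hat\GG)$, which proves (3).

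By the dual of Lemma \ref{lem:HS}(1), $\sS(\GG)$ contains $\hat\lambda(\omega_{\alpha,\zeta})$ for all $\alpha,\zeta\in\sS$. It is therefore dense in $A(\GG)$, and so in $C_0(\GG)$. The counit $\hat\lambda(\hat\omega)\mapsto\hat\omega(1)$ is continuous on $A(\GG)$. The Haar integral $\phi(f)=\mu_f(1)$ is continuous as well, and it satisfies $\phi(g^*f)=\varphi(g^*f)$ by \eqref{eq:mult}. This proves (1).

Proposition \ref{prop:entire} and the dual of \eqref{eq:Ubeta} give all of (2) except for the antipode. Let $f=\hat\lambda(\hat\omega)\in\sS(\GG)$, so that $S(f^*)=\hat\lambda(\overline{\hat\omega})$. For $y$ in the core $\nn_{\hat\varphi}\cap\nn_{\hat\varphi}^*$ of $\hat\Lambda$,
\[
\overline{\hat\omega}(y^*)=\overline{\ip{\hat\Lambda(y^*)}{\Lambda(f)}}=\ip{\hat\Lambda(y)}{\hat\nabla^{1/2}\hat J\Lambda(f)}.
\]
Thus $\Lambda(S(f^*))=\hat\nabla^{1/2}\hat J\Lambda(f)\in\sS$.

For (4), let $X\neq0$ be a two-sided ideal of $A(\GG)$ which is complete for a finer norm, and which is stable under $(\omega\otimes\id)\Delta$ and $(\id\otimes\omega)\Delta$ for $\omega\in M_*$. By \eqref{eq:right} and Remark \ref{rmk:translations}, $\Lambda(X\cap\nn_\varphi)$ is an invariant Banach space for the graph norm. It contains $\Lambda(xf)$ for $x\in X$ and $f\in\sS(\GG)$, so it is non-zero. Hence it contains $\sS$.
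\end{proof}

Convolution on $\sS(\GG)$ and its involution $f\mapsto f^\sharp$ are pulled back from $\sS(\hat\GG)$. Thus $\mu_{f*g}=(\mu_f\otimes\mu_g)\circ\Delta$. We write $m(f)$, $m'(f)$, $\lambda(f)$ and $\lambda'(f)$ for the operators sending $g$ to $fg$, $gf$, $f*g$ and $g*f$. By \eqref{eq:right}, these four families are exactly
\[
\sS(\GG),\qquad J\sS(\GG)J,\qquad\sS(\hat\GG),\qquad\hat J\sS(\hat\GG)\hat J .
\]

\begin{prop}\label{prop:words}
For test functions $f_1,\dots,f_6$, the operator
\begin{equation}\label{eq:word}
k=\lambda'(f_1)\,m'(f_2)\,m(f_3)\,m'(f_4)\,\lambda(f_5)\,\lambda'(f_6)
\end{equation}
is Hilbert--Schmidt and maps $H$ continuously into $\sS$. If $k_1,\dots,k_4$ have this form, then $k_1k_2k_3^*k_4^*$ has a kernel in $\sS\btimes\overline{\sS}$.
\end{prop}

\begin{proof}
We can write $k=\hat Jz\hat JK$, with $z\in\sS(\hat\GG)$ and $K$ regularizing. Then $k\gamma=y_K(\gamma)\hat J\hat\Lambda(z)$, and $\hat J\hat\Lambda(z)\in\sS$. This gives the first statement. For the second, expand the trace class operator $k_2k_3^*$ in rank one operators.
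\end{proof}

\begin{rmk}
Let $G$ be an abelian group, so that $\sO=A(G)$ and $\hat\sO\cong L^1(G)$. Feichtinger's algebra $S_0(G)$ is an invariant Banach space. For $\xi\in S_0(G)$, the operator $\rk{\xi}{\xi}$ is an absolutely convergent integral of time-frequency shifts, so it lies in $\sE$. Hence $\sS(G)=S_0(G)$. If $\GG$ is compact, then $\rk{\Lambda(1)}{\Lambda(1)}\in\hat\sO$, and so $\sS(\GG)=\sO$.
\end{rmk}

\section{Isomorphisms and bornological quantum groups}\label{sec:compare}

\subsection{Recovering the quantum group}

The first step below follows Eidelheit's classical argument \cite{Eid} for isomorphisms of operator algebras. No continuity of the bijection is assumed.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\theta:\sS_1\to\sS_2$ be the bijection, where $\sS_i=\sS(\GG_i)\subseteq H_i$. Let $\sR_i$ be the algebra generated by the operators $m(f)$, $m'(f)$, $\lambda(f)$ and $\lambda'(f)$. It is an irreducible $*$-algebra. Let $\mathcal{J}_i$ be the ideal generated by the operators \eqref{eq:word}. It is non-zero, and its elements are compact and map $H_i$ into $\sS_i$. Conjugation by $\theta$ carries $\sR_1$ onto $\sR_2$ and $\mathcal{J}_1$ onto $\mathcal{J}_2$.

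Choose a positive $k\in\mathcal{J}_1$ and a non-zero $\zeta$ with $k\zeta=\zeta$. Then $\zeta\in\sS_1$. Put $k'=\theta k\theta^{-1}$. The functional $\xi\mapsto\ip{\zeta}{\theta^{-1}\xi}$ on $\sS_2$ vanishes on
\[
(1-k')\sS_2=\sS_2\cap(1-k')H_2 .
\]
Since $(1-k')H_2$ is closed and of finite codimension, this functional is bounded for the Hilbert norm. The same then holds with $r\zeta$ in place of $\zeta$, for any $r\in\sR_1$, because
\[
\ip{r\zeta}{\theta^{-1}\xi}=\ip{\zeta}{\theta^{-1}(\theta r^*\theta^{-1})\xi}.
\]
So $\theta^{-1}$ has a densely defined adjoint, and it admits a closure $T$.

The operator $T$ intertwines the $*$-representations $m$ and $\lambda$. Hence $T^*T$ is affiliated with $M_2'\cap\hat M_2'=\CC$. It follows that $\theta=cu$ with $c>0$ and $u$ unitary, and that $\Theta=\Ad u:M_1\to M_2$ is a $*$-isomorphism extending $\theta$.

We have $\mu_{\theta f}\circ\Theta=c^2\mu_f$, and the functionals $\mu_f$ are dense in the predual. As $\theta$ preserves convolution, we obtain $(\Theta\otimes\Theta)\circ\Delta_1=c^2\,\Delta_2\circ\Theta$. Evaluating at $1$ gives $c=1$.
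\end{proof}

\subsection{Bornological quantum groups}

Let $\sA$ be a bornological quantum group in the sense of \cite{RY}, with scaling constant $1$, and let $\GG$ be its completion. We use the following facts from \cite[Sections 2 and 3]{RY}. The map $\Lambda:\sA\to H$ is bounded. Each $D_j$ acts on $\Lambda(\sA)$ by an invertible bounded multiplier. For $f,g\in\sA$, the operator $\lambda(\omega_{\Lambda(f),\Lambda(g)})$ is convolution by $g\,\sigma_{-i}(f^*)$.

\begin{prop}\label{prop:born}
We have $\sA\subseteq\sS(\GG)$.
\end{prop}

\begin{proof}
If $\xi\in\Lambda(\sA)$, then $\xi$ lies in the domain of every power of every $D_j$. The operators $D_1,D_2$ commute strongly, as do $D_3,D_4$. So by the spectral theorem,
\[
\ip{\xi}{U(t)\xi}=\ip{D_2^{-it_2}D_1^{-it_1}\xi}{D_3^{it_3}D_4^{it_4}\xi}
\]
extends to an entire function, controlled by the norms $\|D_j^{\pm n}\xi\|$. The same is then true of $\ip{U(s)\xi}{U(t)\xi}$, and hence of $U(t)\xi$. Thus $\Lambda:\sA\to H_\infty$ is bounded. Since $\sA$ is essential, Lemma \ref{lem:O} shows that $\lambda:\sA\to\hat\sO$ is bounded. By duality, so is $m:\sA\to\sO$.

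Let $a,b\in\sA$. By the cancellation axiom we can write
\[
a\otimes b=\sum_i c_i\,(a_i\otimes1)\Delta(g_i),
\]
with $\sum|c_i|<\infty$ and $a_i,g_i$ in a bounded set. Convolution is given by $g*x=g_{(1)}\phi(S^{-1}(x)g_{(2)})$, so
\[
\sum_i c_i\,m(a_i)\lambda(g_i)\Lambda(x)=\phi(S^{-1}(x)b)\,\Lambda(a)\qquad(x\in\sA).
\]
For $b\neq0$ this exhibits an element of $\sE$ whose range is $\CC\Lambda(a)$. Since $\sS$ is dense and stable under $\sE$, we get $\Lambda(a)\in\sS$.
\end{proof}

\begin{rmk}
This proof uses only left multiplication and left convolution. In general these two do not suffice, and Lemma \ref{lem:HS} locates the obstruction in the scaling group. Indeed, for $a\in\sO^{(2)}$, $z\in\nn_{\hat\varphi}$ and $h\in C_c((0,\infty))$, it shows that $\hat Jz\hat J\,Ja^*J\,h(P)$ is Hilbert--Schmidt. Conjugating by $J\hat J$, we find that $yx\,h(P)$ is compact for all $x\in C_0(\GG)$ and $y\in C_0(\hat\GG)$. Regularity means that $yx$ itself is always compact \cite{BSV}. So $\GG$ is regular if and only if $\|yx(P^{it}-1)\|\to0$ as $t\to0$, for all such $x$ and $y$.
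\end{rmk}

\subsection{The scaling constant}

Now let $\sA$ be any bornological quantum group with positive integral $\phi$. Its scaling constant $\mu$ is defined by $\phi\circ S^2=\mu\phi$. We recall from \cite{RY,Voigt} that the modular element $\delta$ is a group-like multiplier, with
\[
\phi(a^*\delta a)>0\quad(a\neq0),\qquad \phi(x\delta)=\mu\,\phi(\delta x).
\]
There is an automorphism $\sigma$ with $\phi(xy)=\phi(y\sigma(x))$, and each $m(a)$ is bounded. None of these facts uses the standing assumption $\mu=1$ of \cite{RY}.

We say that $\sA$ has \emph{local units} if for each bounded set $B\subseteq\sA$ there is $e\in\sA$ with $ea=a$ for all $a\in B$. This holds for algebraic quantum groups and for $C_c^\infty(G)$. The first step of the following proof is adapted from \cite{DCVD}.

\begin{thm}\label{thm:scaling}
A bornological quantum group with local units has scaling constant $1$.
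\end{thm}

\begin{proof}
Fix $a\in\sA$. Take $b\neq0$ and put $c=b\sigma(b^*)$, so that $\phi(\delta^nc)=\phi(b^*\delta^nb)>0$ for all $n\in\ZZ$. Write $\Delta(c)(a\otimes1)=\sum_i a_i\otimes c_i$, an absolutely convergent sum with the $a_i$ in a bounded set. Left invariance, applied to $\delta^nc$, gives
\[
\phi(\delta^nc)\,\delta^{-n}a=\sum_i\phi(\delta^nc_i)\,a_i .
\]
A local unit $e$ for the $a_i$ therefore satisfies $e\delta^na=\delta^na$ for all $n\in\ZZ$.

On the closed span of the vectors $\Lambda(\delta^na)$, the multipliers $\delta^{\pm1}$ thus act as the bounded operators $m(\delta^{\pm1}e)$, which are positive there. So for any $a,a'\in\sA$, the numbers $\phi(a'\delta^na)$ are the moments of a complex measure with compact support in $(0,\infty)$.

Now take $a\neq0$. The relation $\phi(aa^*\delta^n)=\mu^n\phi(\delta^naa^*)$ can be rewritten as
\[
\phi(a^*\delta^n\sigma(a))=\mu^n\,\phi(\sigma^{-1}(a^*)\delta^na).
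\]
Hence there are two such measures $m_1$ and $m_2$, of total mass $\phi(aa^*)>0$, with
\[
\int q(t)\,dm_1(t)=\int q(\mu t)\,dm_2(t)
\]
for every polynomial $q$.

Suppose that $\mu\notin(0,\infty)$. Then the two sides involve the values of $q$ on two disjoint compact segments of $\CC$. By Runge's theorem we may let $q$ tend uniformly to $1$ on the first and to $0$ on the second, which contradicts $\phi(aa^*)>0$. So $\mu>0$. Finally, $\phi(x\delta)=\overline{\phi(\delta x)}$ for self-adjoint $x$, so $|\mu|=1$. Therefore $\mu=1$.
\end{proof}

\begin{thebibliography}{DCVD}

\bibitem[AMR]{AMR} R.~Akylzhanov, S.~Majid and M.~Ruzhansky, \emph{Smooth dense subalgebras and Fourier multipliers on compact quantum groups}, Comm. Math. Phys. \textbf{362} (2018).

\bibitem[BSV]{BSV} S.~Baaj, G.~Skandalis and S.~Vaes, \emph{Non-semi-regular quantum groups coming from number theory}, Comm. Math. Phys. \textbf{235} (2003).

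\bibitem[DCVD]{DCVD} K.~De Commer and A.~Van Daele, \emph{Multiplier Hopf algebras imbedded in locally compact quantum groups}, Rocky Mountain J. Math. \textbf{40} (2010).

\bibitem[Eid]{Eid} M.~Eidelheit, \emph{On isomorphisms of rings of linear operators}, Studia Math. \textbf{9} (1940).

\bibitem[Fei]{Fei} H.~G.~Feichtinger, \emph{On a new Segal algebra}, Monatsh. Math. \textbf{92} (1981).

\bibitem[KV1]{KV1} J.~Kustermans and S.~Vaes, \emph{Locally compact quantum groups}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{33} (2000).

\bibitem[KV2]{KV2} J.~Kustermans and S.~Vaes, \emph{Locally compact quantum groups in the von Neumann algebraic setting}, Math. Scand. \textbf{92} (2003).

\bibitem[KVD]{KvD} J.~Kustermans and A.~Van Daele, \emph{$C^*$-algebraic quantum groups arising from algebraic quantum groups}, Internat. J. Math. \textbf{8} (1997).

\bibitem[LP]{LP} H.~Leptin and D.~Poguntke, \emph{Symmetry and nonsymmetry for locally compact groups}, J. Funct. Anal. \textbf{33} (1979).

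\bibitem[RY]{RY} D.~Rivet and R.~Yuncken, \emph{Bornological quantum groups as locally compact quantum groups}, arXiv:2106.02386.

\bibitem[Spr]{Spr} N.~Spronk, \emph{Operator space structure on Feichtinger's Segal algebra}, J. Funct. Anal. \textbf{248} (2007).

\bibitem[Tak]{Tak} M.~Takesaki, \emph{Theory of operator algebras II}, Springer, 2003.

\bibitem[VD1]{VD1} A.~Van Daele, \emph{An algebraic framework for group duality}, Adv. Math. \textbf{140} (1998).

\bibitem[VD2]{VD2} A.~Van Daele, \emph{Locally compact quantum groups. A von Neumann algebra approach}, SIGMA \textbf{10} (2014), 082.

\bibitem[Voi]{Voigt} C.~Voigt, \emph{Bornological quantum groups}, Pacific J. Math. \textbf{235} (2008).

\bibitem[Wor]{Wor} S.~L.~Woronowicz, \emph{From multiplicative unitaries to quantum groups}, Internat. J. Math. \textbf{7} (1996).

\end{thebibliography}

\end{document}
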